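# Hashing Block Sources with Less Entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

Chung and Vadhan showed that a 2-universal hash function $H$ with $m$-bit output makes a block source $(X_1,\dots,X_T)$ $\varepsilon$-close to uniform if each item has $m+\log T+2\log(1/\varepsilon)$ bits of entropy. This is optimal when $H$ is published. We show that the hashed values $(H(X_1),\dots,H(X_T))$ alone need much less. For every seed length $d$ above a polylogarithmic threshold, we give an explicit hash family for which min-entropy

$$\max\Big\{m+\log T-\log d+2\log\log(MT/\varepsilon),\ \ \tfrac m2+\log T+\log(1/\varepsilon)\Big\}+O(1)$$

per item suffices, where $M=2^m$. For $T\ge\sqrt M$ this is optimal among all hash families, up to the $\log\log$ term. For long seeds it is optimal up to an additive constant. We also improve the Chung–Vadhan theorem on closeness to small collision probability by $\log\log(1/\varepsilon)$ bits, for every 2-universal family, matching their lower bound.

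## 1 Introduction

In a *block source* $\mathbf X=(X_1,\dots,X_T)$, every item keeps $k$ bits of entropy after the earlier items are revealed [CG]. A line of work [CG, Zuc, MV, CV] shows that one random hash function, applied to each item in turn, makes such a source nearly uniform. Its theorems have the following shape.

> **Block-source hashing (informal).** *If $H$ is a random hash function with $m$-bit output and $k$ is large enough, then $(H(X_1),\dots,H(X_T))$ is close to uniform.*

This paper lowers the value of $k$ in these theorems. We write $M=2^m$, and let $n$ be the length of an item.

### 1.1 Uses of Block-Source Hashing

**Extracting randomness.** The description of $H$ serves as the seed of an extractor that handles one block at a time. If the seed is public, the output must be close to uniform jointly with $H$. If it is private, only the hashed values matter.

**Analyzing algorithms that hash.** Mitzenmacher and Vadhan [MV] model the input of a hash table or Bloom filter as a block source, which lets them transfer analyses made for truly random functions to simple ones. For some such transfers it is enough that the output be close to a distribution whose collision probability is within a constant factor of the minimum. We call such a collision probability *small*.

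### 1.2 How Little Entropy Suffices?

The Leftover Hash Lemma and a hybrid argument give statistical distance $\varepsilon$ at $k=m+2\log(T/\varepsilon)$ [CG, ILL, Zuc]. Chung and Vadhan [CV] reduced this to $m+\log T+2\log(1/\varepsilon)$. They also showed that $m+\log T+\log(1/\varepsilon)$ suffices for $\varepsilon$-closeness to small collision probability. Both results hold for every 2-universal family, for Rényi entropy, and jointly with $H$; the journal version is [CMV]. We know of no later improvement. Work on reducing entropy loss, such as [DPW], concerns a single block and restricted distinguishers.

The lower bounds of [CV] leave two gaps that we address.

- For the hashed values alone and a family of size $2^d$, their lower bound is $m+\log T-\log d-O(1)$, with no dependence on $\varepsilon$. The only better upper bound they give is the birthday bound for $T$-wise independent hashing. It needs $k=2\log T+\log(1/\varepsilon)$ and a seed at least as long as the whole output.
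- For small collision probability with 2-universal families, their bounds differ by $\log\log(1/\varepsilon)$.

**Our Results.** Put

$$k^*=\max\Big\{m+\log T-\log d,\ \ \tfrac m2+\log T+\log(1/\varepsilon)\Big\}.$$

Our main result (Theorem 3.5 and Corollary 3.6) is an explicit family whose hashed values are $\varepsilon$-close to uniform at min-entropy $k^*+2\log\log(MT/\varepsilon)+O(1)$. For $T\ge\sqrt M$, every family needs $k^*-O(1)$ (Corollary 4.2). The $\log\log$ gap disappears once $d\ge\varepsilon\sqrt M\log^2(MT/\varepsilon)$. We do not close it for shorter seeds.

In particular, a polylogarithmic seed removes the term $2\log(1/\varepsilon)$ whenever $\varepsilon\ge M^{-1/2}$, and a longer seed halves the term $m$. For $M=T$ and constant $\varepsilon$, both earlier bounds require $2\log T$ bits per item. We require $1.5\log T+O(1)$, with a seed of $O(\sqrt T\log^2T+\log n)$ bits.

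This result keeps the seed hidden and assumes min-entropy. The first condition is necessary by [CV, Theorem 4.1], and we show in Theorem 4.5 that the second is necessary too. Our result on collision probability (Theorem 3.1) needs neither condition, and it closes the second gap.

| Setting | Sufficient in [CV] | Sufficient here | Necessary |
|---|---|---|---|
| Hashed values close to uniform; min-entropy; $d$-bit seed | $m+\log T+2\log\frac1\varepsilon$ | $k^*+2\log\log\frac{MT}\varepsilon$, and $k^*$ for long seeds | $k^*$, for $T\ge\sqrt M$ |
| Hashed values close to uniform; Rényi entropy | $m+\log T+2\log\frac1\varepsilon$ | unchanged | the same, for $T\ge M$ (new) |
| Close to small collision probability; all 2-universal families | $m+\log\frac T\varepsilon$ | $m+\log\frac T\varepsilon-\log\log\frac1\varepsilon$ | matches the new bound [CV] |

*Table 1: Entropy per item, with additive constants omitted.*

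**Techniques.** Earlier proofs show that the output is close to uniform for most fixed hash functions. At our entropy levels this is false: for a typical fixed function the output can lack about $MT/2^k\gg1$ bits of entropy. We must show that these deviations cancel on average over the seed.

We assign each point of the domain a pseudorandom level, and hash each level with its own $O(s)$-wise independent function, where $s\approx MT/2^k$. This is the iterated restriction scheme of Ajtai and Wigderson [AW]. Chen, Jin, Williams and Wu [CJWW] used hash families of this form for element distinctness.

We replace the levels by truly random functions one at a time and treat the levels already replaced as noise, following the "bounded independence plus noise" method [HLV, FK]. Those works restrict the distinguisher. Ours is arbitrary, and we use the entropy of the source instead. Bounded independence handles correlations among at most $s$ items, and a collision estimate shows that the noise destroys the others. A related passage from low-degree information to statistical distance, for permutation-invariant distributions, is studied in [HKK+].

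For collision probability we accumulate relative entropy over the blocks and then truncate the density, as in the classical case of the substate theorem [JRS]. The lower bounds use the fact that copying an item copies its hash value, whatever the family.

## 2 Preliminaries

**Notation.** Logarithms are binary, and $N=2^n$, $M=2^m$, $K=2^k$. We assume $M,T\ge2$. We write $X_{<i}=(X_1,\dots,X_{i-1})$ and $h(\mathbf X)=(h(X_1),\dots,h(X_T))$. The variable $\mathbf U$ is uniform on $[M]^T$. Statistical distance is denoted by $\Delta$, and $\mathrm{cp}(X)=\sum_x\Pr[X=x]^2$ is the collision probability.

**Hash Families.** A random function $H:[N]\to[M]$ is *2-universal* if any two distinct points collide with probability at most $1/M$. It is *$t$-wise independent* if its values at any $t$ or fewer distinct points are uniform and independent. Random polynomials give $t$-wise independent functions with $O(t(n+m))$ seed bits. The letter $F$ denotes a truly random function from $[N]$ to $[M]$. Hash functions are always independent of the source.

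**Block Sources.**

**Definition 2.1.** A random variable $\mathbf X$ on $[N]^T$ is a *min-entropy block $K$-source* if $\Pr[X_i=x\mid X_{<i}=x_{<i}]\le1/K$ for all $i$, all $x$, and all $x_{<i}$ in the support of $X_{<i}$. It is a *Rényi block $K$-source* if each of these conditional distributions has collision probability at most $1/K$.

The first condition implies the second.

**Lemma 2.2** ([CV, Lemma 3.3]). *Let $H$ be 2-universal, let $\mathbf X$ be a Rényi block $K$-source, and let $\mathbf Y=H(\mathbf X)$. For every $i$, the collision probability of $Y_i$ given $(H,Y_{<i})$ has expectation at most $1/M+1/K$.*

**Densities.** Norms and inner products of functions on $[M]^r$ refer to the uniform probability measure, and $\|\cdot\|$ is the 2-norm. The *density* of $\mathbf Y$ is $L(\mathbf y)=M^T\Pr[\mathbf Y=\mathbf y]$, so $\Delta(\mathbf Y,\mathbf U)=\frac12\|L-1\|_1$. For $y\in[M]$ let $u_y=M\mathbf 1_{\{y\}}-1$. This function has mean zero, and

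$$\langle f,u_y\rangle=f(y)-\mathbb Ef,\qquad\langle u_y,u_{y'}\rangle=M\mathbf 1[y=y']-1.$$

**Two Inequalities.** We use the moment form of Talagrand's inequality and V. A. Markov's inequality for polynomials.

**Lemma 2.3** ([GLZ, Proposition 3.1]). *Let $\xi_x$ be finitely many independent mean-zero random vectors in a Euclidean space. Suppose that $\|\xi_x\|\le b$ always, and that $\sum_x\mathbb E\langle f,\xi_x\rangle^2\le\sigma^2$ for every unit vector $f$. Then for $t\ge1$, with an absolute constant $C_0$,*

$$\Big(\mathbb E\big\|\textstyle\sum_x\xi_x\big\|^t\Big)^{1/t}\le C_0\Big(\mathbb E\big\|\sum_x\xi_x\big\|+\sigma\sqrt t+bt\Big).$$

**Lemma 2.4** (see [Riv]). *If a real polynomial $P$ of degree at most $D$ satisfies $|P|\le1$ on $[-1,1]$, then $|P^{(t)}|\le D^{2t}/(1\cdot3\cdots(2t-1))$ on $[-1,1]$.*

## 3 Positive Results: Less Entropy Is Enough

### 3.1 Small Collision Probability for Every 2-universal Family

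Theorem 3.1 of [CV] assumes $K\ge MT/\varepsilon$ and obtains collision probability within a factor $1+2MT/(K\varepsilon)$ of uniform. We improve both the hypothesis and the conclusion.

**Theorem 3.1.** *Let $H$ be uniform on a 2-universal family $\mathcal H$, let $\mathbf X$ be a Rényi block $K$-source, and let $0<\varepsilon\le e^{-4}$. If*

$$K\ge\frac{4MT}{\varepsilon\ln(1/\varepsilon)},$$

*then $(H,H(\mathbf X))$ is $\varepsilon$-close to a distribution $(H,\mathbf Y')$ with*

$$\mathrm{cp}(H,\mathbf Y')\le\frac1{|\mathcal H|M^T}\Big(1+\frac{2MT}{K\sqrt\varepsilon}\Big)\le\frac2{|\mathcal H|M^T}.$$

The earlier proof discards an outcome once its accumulated excess collision probability passes a constant. Rare outcomes can safely have much larger density, so we discard only those of density above $\varepsilon^{-1/2}$.

**Proof.** Let $L(h,\cdot)$ be the density of $h(\mathbf X)$. Expectations below are over uniform $(h,\mathbf y)$. Put $\varphi(z)=z\ln z-z+1\ge0$. The relative entropy from uniform of a variable $Y$ on $[M]$ is at most $M\,\mathrm{cp}(Y)-1$, because $\ln z\le z-1$. The chain rule and Lemma 2.2 therefore give

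$$\mathbb E\varphi(L)=\mathbb E[L\ln L]\le MT/K.$$

Let $\tau=\varepsilon^{-1/2}\ge e^2$. For $z>\tau$ we have $\varphi(z)\ge z(\ln\tau-1)\ge\frac z4\ln(1/\varepsilon)$. Hence $\mathbb E\big[L\mathbf 1[L>\tau]\big]\le\varepsilon$. Define $\mathbf Y'$ by replacing $H(\mathbf X)$ with a fresh uniform string whenever $L(H,H(\mathbf X))>\tau$. This changes the distribution by at most $\varepsilon$.

With $L_0=L\mathbf 1[L\le\tau]$, the new density is $L'=1+L_0-\mathbb E_{\mathbf y}L_0$. Since $\varphi''(z)=1/z$, Taylor's theorem gives $(z-1)^2\le2\tau\varphi(z)$ on $[0,\tau]$. Also $\varphi(z)\ge1$ for $z>\tau$. Thus $(L_0-1)^2\le2\tau\varphi(L)$ everywhere, and

$$|\mathcal H|M^T\,\mathrm{cp}(H,\mathbf Y')=\mathbb EL'^2=1+\mathbb E_h\mathrm{Var}_{\mathbf y}L_0\le1+\mathbb E(L_0-1)^2\le1+2\tau MT/K.$$

Finally, $2\tau MT/K\le\frac12\sqrt\varepsilon\ln(1/\varepsilon)<1$. ∎

The hypothesis is optimal up to a constant factor. For every prime power $M$, every $\varepsilon<1/4$ and infinitely many $T$, [CV, Theorem 4.12] gives a 2-universal family and a block source with $K=\Omega\big(MT/(\varepsilon\log(1/\varepsilon))\big)$ such that $(H,H(\mathbf X))$ is $\varepsilon$-far from every distribution of collision probability at most $2/(|\mathcal H|M^T)$.

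### 3.2 Statistical Distance Using a Truly Random Function

A truly random function gives nonuniform output only because items may repeat. The birthday bound charges $T^2/K$ for this. However, the hashed values also collide by chance, and those collisions can hide the repetitions.

**Theorem 3.2.** *Let $\mathbf X$ be a min-entropy block $K$-source, and let $a=T\sqrt M/K$. If $a\le1/(8e)$, then $\Delta(F(\mathbf X),\mathbf U)\le8a$.*

Similar square-root savings appear for truncated permutations [Sta] and in uniformity testing [Pan]. To handle dependent items, we expand the density according to which items are equal.

For $I\subseteq[T]$, the *pattern* of $(x_i)_{i\in I}$ is the partition $\pi$ of $I$ into classes of equal items, and $|\pi|$ is the number of classes. The function

$$g_\pi=\mathbb E_F\bigotimes_{i\in I}u_{F(x_i)}$$

on $[M]^I$ depends only on $\pi$.

**Lemma 3.3.** *If $\pi$ has a singleton class, then $g_\pi=0$. In all cases $\|g_\pi\|\le M^{(|I|-|\pi|)/2}$.*

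**Proof.** The function $g_\pi$ is a tensor product with one factor $\mathbb E_yu_y^{\otimes b}$ for each class of size $b$. The squared norm of this factor is

$$\mathbb E_{y,y'}\langle u_y,u_{y'}\rangle^b=\frac{(M-1)^b+(-1)^b(M-1)}M.$$

This is $0$ for $b=1$ and at most $M^{b-1}$ for $b\ge2$. ∎

**Lemma 3.4.** *Let $P_r(\beta)=\sum_\pi\beta^{r-|\pi|}$, summed over the partitions of an $r$-set with no singleton class. If $r\ge1$ and $0\le\beta\le1/r$, then $P_r(\beta)^2\le(4r\beta)^r$.*

**Proof.** There are at most $\binom rbr^{r-b}$ partitions with $b$ classes: choose the least element of each class and then assign the others. Only $b\le r/2$ occurs. So $P_r(\beta)\le\sum_{b\le r/2}\binom rb(r\beta)^{r-b}\le2^r(r\beta)^{r/2}$. ∎

**Proof of Theorem 3.2.** The density of $F(\mathbf X)$ is

$$L=\mathbb E\bigotimes_{i=1}^T(1+u_{F(X_i)})=\sum_{I\subseteq[T]}L_I,\qquad L_I=\sum_\pi\Pr[(X_i)_{i\in I}\text{ has pattern }\pi]\,g_\pi.$$

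The function $L_I$ depends only on the coordinates in $I$ and has mean zero in each of them. So the $L_I$ are orthogonal. Moreover $L_\emptyset=1$, and $L_I=0$ when $|I|=1$.

Let $|I|=r\ge2$. A pattern $\pi$ forces each of $r-|\pi|$ items to equal a specified earlier item, so it has probability at most $K^{-(r-|\pi|)}$. The two lemmas give

$$\sum_{|I|=r}\|L_I\|^2\le\binom TrP_r(a/T)^2\le\Big(\frac{eT}r\Big)^r\Big(\frac{4ra}T\Big)^r=(4ea)^r.\tag{1}$$

Hence $\|L-1\|^2\le2(4ea)^2$, and $\Delta(F(\mathbf X),\mathbf U)\le2\sqrt2\,ea\le8a$. ∎

### 3.3 Statistical Distance Using a Short Seed

We now define our hash family. Fix an integer $s\ge1$. Let $p_j=(7/8)^{j-1}$, and let $R$ be the least positive integer with $p_RT\le s$. Then $R\le8\log T$. Choose the following functions independently.

- A *level function* $\Lambda:[N]\to[R]$ whose values are $8s$-wise independent, with $\Pr[\Lambda(x)\ge j]=p_j$ for $j\in[R]$. To obtain it, hash $x$ to $R-1$ octal digits with an $8s$-wise independent function. Output the position of the first zero, or $R$ if there is none.
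- Functions $G_1,\dots,G_R:[N]\to[M]$, each $8s$-wise independent.

The *layered hash function with parameter $s$* is

$$H(x)=G_{\Lambda(x)}(x).$$

It uses $O(s(n+m)\log T)$ seed bits and can be evaluated in time polynomial in that number. Conditioning on $\Lambda$ shows that it is $8s$-wise independent, and hence 2-universal.

**Theorem 3.5 (Main theorem).** *There is an absolute constant $C$ such that the following holds. Let $\varepsilon\in(0,1)$, and let $H$ be the layered hash function with parameter $s\ge4\log(10T/\varepsilon)$. If $\mathbf X$ is a min-entropy block $K$-source with*

$$K\ge C\cdot\max\Big\{\frac{MT}s,\ \frac{T\sqrt M}\varepsilon\Big\},$$

*then $(H(X_1),\dots,H(X_T))$ is $\varepsilon$-close to uniform.*

Shortening the items before hashing them gives the bound in the abstract.

**Corollary 3.6.** *Let $w=\log(MT/\varepsilon)$ and $d\ge C'(w^3+\log n)$, for a suitable absolute constant $C'$. There is an explicit hash family with seed length at most $d$ whose hashed values are $\varepsilon$-close to uniform for every block source with min-entropy per item at least*

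$$\max\Big\{m+\log T-\log d+2\log w,\ \ \tfrac m2+\log T+\log(1/\varepsilon)\Big\}+C'.$$

The corollary is proved in Appendix B. For the theorem we use a hybrid argument over levels. Define

$$H_j(x)=\begin{cases}G_{\Lambda(x)}(x)&\text{if }\Lambda(x)\le j,\\F(x)&\text{otherwise,}\end{cases}$$

so that $H_0=F$ and $H_R=H$.

For the rest of Section 3, assume the hypotheses of Theorem 3.5 with $C\ge64e$, and put $a=T\sqrt M/K\le\varepsilon/C$. If $s\ge T$, then $H(\mathbf X)$ is distributed as $F(\mathbf X)$ and Theorem 3.2 finishes the proof. So assume $s<T$. Then $p_jT>s$ for $j<R$, and $p_RT>7s/8$.

We first show that high levels receive few items. Let $\theta_{i,j}=\Pr[\Lambda(X_i)\ge j\mid\Lambda,X_{<i}]$, and let $\mathcal R_j$ be the event that

$$\theta_{i,j}\le4p_j\ \text{ for all }i,\qquad\text{and}\qquad|\{i:\Lambda(X_i)\ge j\}|\le8p_jT.$$

This event is determined by $\mathbf X$ and the set $\{x:\Lambda(x)\ge j\}$.

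**Lemma 3.7.** *For every $j\in[R]$, the event $\mathcal R_j$ fails with probability at most $(T+1)2^{-s}$.*

**Proof.** Fix $i$ and a value of $X_{<i}$, and let $\nu$ be the conditional distribution of $X_i$. Then $\theta=\theta_{i,j}$ equals $\sum_x\nu_x\mathbf 1[\Lambda(x)\ge j]$. For $t<s$, expand $\theta^{t+1}$ as a sum over tuples of points. The choices in which the last point repeats one of the first $t$ have total weight at most $t/K$. For every other choice, the last indicator is independent of the rest. Hence

$$\mathbb E\theta^{t+1}\le(p_j+t/K)\,\mathbb E\theta^t\le2p_j\,\mathbb E\theta^t,$$

where we used $K\ge2T$ and $p_jT\ge7s/8$. Markov's inequality for $\theta^s$ gives $\Pr[\theta_{i,j}>4p_j]\le2^{-s}$.

Let $B_i$ indicate that $\Lambda(X_i)\ge j$ and $\theta_{i,j}\le4p_j$. Conditioning successively gives $\mathbb E2^{\sum_iB_i}\le(1+4p_j)^T$. Therefore

$$\Pr\Big[\sum_iB_i>8p_jT\Big]\le(e^4/2^8)^{p_jT}\le4^{-p_jT}\le2^{-s}.$$

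A union bound completes the proof. ∎

The main work is the following lemma, which is proved in Section 3.4.

**Lemma 3.8.** *For $1\le j<R$, we have $\Delta(H_j(\mathbf X),H_{j-1}(\mathbf X))\le(T+9)2^{-s/2}$.*

**Proof of Theorem 3.5.** On $\mathcal R_R$, at most $8p_RT\le8s$ items have level $R$. On so few points $G_R$ and $F$ have the same distribution. Conditioning on $\mathbf X,\Lambda,G_1,\dots,G_{R-1}$ therefore gives $\Delta(H_R(\mathbf X),H_{R-1}(\mathbf X))\le(T+1)2^{-s}$. Together with Lemma 3.8,

$$\Delta(H(\mathbf X),F(\mathbf X))\le R(T+9)2^{-s/2}\le48T^22^{-s/2}\le\varepsilon/2.$$

By Theorem 3.2, $\Delta(F(\mathbf X),\mathbf U)\le8a\le\varepsilon/2$. ∎

### 3.4 Replacing One Level

Fix $j<R$ and a test $W:[M]^T\to[0,1]$. Write $p=p_j$, $q=p_{j+1}=7p/8$ and $\mathcal R=\mathcal R_{j+1}$.

Let $G$ be either $G_j$ or a new truly random function. Hash the levels below $j$ with $G_1,\dots,G_{j-1}$, level $j$ with $G$, and the higher levels with $F$. The resulting sequence $\mathbf Y$ is distributed as $H_j(\mathbf X)$ for the first choice of $G$, and as $H_{j-1}(\mathbf X)$ for the second. Everything below applies to both choices.

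Give each point $x\in[N]$ the *label*

$$Z(x)=\begin{cases}(\mathrm{old},G_{\Lambda(x)}(x))&\text{if }\Lambda(x)<j,\\(\mathrm{new},G(x))&\text{if }\Lambda(x)=j,\\ *&\text{if }\Lambda(x)>j.\end{cases}$$

The labels are $8s$-wise independent. Their common distribution $\mu$ gives mass $(1-p)/M$ to each old label, $p/(8M)$ to each new label, and $q$ to $*$. When $j=1$ we omit the old labels. There are at most $2M+1$ labels, and each has mass at least $p/(8M)\ge s/(8MT)$. The variables $Z$, $\mathbf X$ and $F$ are independent, and $\mathcal R$ is determined by $(Z,\mathbf X)$.

For $\zeta\in[0,1]$, form $\mathbf Y^\zeta$ from $\mathbf Y$ as follows. Independently for each $i$ with $\Lambda(X_i)=j$, keep $Y_i$ with probability $\zeta$, and otherwise replace it with a fresh uniform value. For an event $\mathcal E$ determined by $(Z,\mathbf X)$, put

$$\psi_{\mathcal E}(\zeta)=\mathbb E\big[\mathbf 1_{\mathcal E}\,W(\mathbf Y^\zeta)\big].$$

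This is a real polynomial in $\zeta$. We must compare the two values of $\psi_{\mathcal R}(1)$. Bounded independence takes care of the low-order coefficients.

**Claim 3.9.** *The coefficients of $\zeta^0,\dots,\zeta^s$ in $\psi_{\mathcal R}$ are the same for both choices of $G$.*

**Proof.** Fix $\mathbf X,\Lambda,F,G_1,\dots,G_{j-1}$. This determines whether $\mathcal R$ holds, as well as all outputs outside level $j$. Given $G$, the remaining outputs have density

$$\prod_{i:\Lambda(X_i)=j}\big(1+\zeta u_{G(X_i)}(y_i)\big).$$

The coefficient of $\zeta^t$ is a sum of terms that each involve at most $t$ values of $G$. For $t\le s$, its expectation is the same for both choices. ∎

The other coefficients are controlled by how far the labels of the items are from independent samples of $\mu$. Define

$$\chi_i=\sum_\omega\frac{\big(\Pr[Z(X_i)=\omega\mid Z,X_{<i}]-\mu(\omega)\big)^2}{\mu(\omega)},\qquad S=\sum_{i=1}^T\chi_i.$$

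For a label $\omega$, let $e_\omega=\mathbf 1_{\{\omega\}}/\mu(\omega)\in L^2(\mu)$, so that $\langle f,e_\omega\rangle=f(\omega)$.

**Claim 3.10.** *If $C$ is large enough, then $(\mathbb ES^{4s})^{1/(4s)}\le s/32$.*

**Proof.** Fix $i$ and a value of $X_{<i}$, and let $\nu$ be the conditional distribution of $X_i$. Then $\chi_i=\|\sum_x\xi_x\|^2$ for the mean-zero vectors $\xi_x=\nu_x(e_{Z(x)}-1)$ in $L^2(\mu)$. Each term in the expansion of $\chi_i^{4s}$ involves at most $8s$ labels. We may therefore compute its expectation as if all labels were independent.

We have $\|e_\omega-1\|^2=1/\mu(\omega)-1$ and $\sum_x\nu_x^2\le\max_x\nu_x\le1/K$. Consequently

$$\mathbb E\Big\|\sum_x\xi_x\Big\|^2\le\frac{2M}K,\qquad\|\xi_x\|^2\le\frac{8MT}{sK^2},\qquad\sum_x\mathbb E\langle f,\xi_x\rangle^2\le\frac{\mathrm{Var}_\mu f}K\le\frac{\|f\|^2}K.$$

Lemma 2.3 with $t=8s$ gives

$$(\mathbb E\chi_i^{4s})^{1/(4s)}\le3C_0^2\Big(\frac{2M}K+\frac{8s}K+\frac{512\,sMT}{K^2}\Big).$$

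The same bound holds after averaging over $X_{<i}$. Sum over $i$ by Minkowski's inequality, and use $MT/K\le s/C$ and $T\sqrt M/K\le1/C$. The result is at most $3C_0^2\,s\,(10/C+512/C^2)$, which is at most $s/32$ for large $C$. ∎

The next claim is the heart of the proof. When $S$ is small, the polynomial remains bounded even if the contribution of level $j$ is *amplified* by a factor of two. The noise on the higher levels pays for the amplification.

**Claim 3.11.** *Let $t\ge0$, and let $\mathcal E\subseteq\mathcal R\cap\{S\le t\}$ be determined by $(Z,\mathbf X)$. Then $|\psi_{\mathcal E}(\zeta)|\le2^{t+1}$ for every complex $\zeta$ with $|\zeta|\le2$.*

**Proof.** *Step 1: removing the test.* Write a function $f:[M]\to\mathbb C$ as $\bar f+f_0$, where $\bar f$ is its mean. Define $f^\sharp\in L^2(\mu)$ by

$$f^\sharp(\mathrm{old},y)=f(y),\qquad f^\sharp(\mathrm{new},y)=\bar f+\zeta f_0(y),\qquad f^\sharp(*)=\bar f.$$

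Let $A_\zeta f=(f^\sharp,\sqrt{q/2}\,f_0)\in L^2(\mu)\oplus L^2([M])$. For $|\zeta|\le2$,

$$\|A_\zeta f\|^2=|\bar f|^2+\Big(1-p+\frac{p|\zeta|^2}8+\frac{7p}{16}\Big)\|f_0\|^2\le\|f\|^2.$$

So the linear map $A_\zeta$ is a contraction, and $\|A_\zeta^{\otimes T}W\|\le\|W\|\le1$.

In the same direct sum, define the real vectors

$$v_F(x)=\Big(e_{Z(x)},\ \mathbf 1[Z(x)=*]\sqrt{2/q}\;u_{F(x)}\Big).$$

The inner product $\langle A_\zeta f,v_F(x)\rangle$ equals $f(F(x))$ if $Z(x)=*$, and $f^\sharp(Z(x))$ otherwise. Thus for $\zeta\in[0,1]$,

$$\langle A_\zeta f,v_F(X_i)\rangle=\mathbb E[f(Y_i^\zeta)\mid Z,\mathbf X,F].$$

Given $(Z,\mathbf X,F)$, the coordinates of $\mathbf Y^\zeta$ are independent. Writing $W$ as a linear combination of product functions, we obtain

$$\psi_{\mathcal E}(\zeta)=\mathbb E_Z\big\langle A_\zeta^{\otimes T}W,V_Z\big\rangle,\qquad V_Z=\mathbb E_{\mathbf X,F}\Big[\mathbf 1_{\mathcal E}\bigotimes_{i=1}^Tv_F(X_i)\Big].$$

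Both sides of the first identity are polynomials in $\zeta$, so it holds for all complex $\zeta$. Since $\sqrt{2e^t}\le2^{t+1}$, it suffices to prove that $\|V_Z\|^2\le2e^t$ for every $Z$.

*Step 2: two copies of the source.* Fix $Z$. Let $(\mathbf X',F')$ be an independent copy of $(\mathbf X,F)$, and mark the quantities belonging to it with primes. Put

$$\kappa_i=\langle e_{Z(X_i)},e_{Z(X_i')}\rangle=\frac{\mathbf 1[Z(X_i)=Z(X_i')]}{\mu(Z(X_i))}\ge0.$$

Then

$$\langle v_F(X_i),v_{F'}(X_i')\rangle=\kappa_i\Big(1+2\cdot\mathbf 1[Z(X_i)=Z(X'_i)=*]\,\langle u_{F(X_i)},u_{F'(X_i')}\rangle\Big).$$

Multiply over $i$, expand, and average over $F$ and $F'$. This gives

$$\|V_Z\|^2=\sum_{I\subseteq[T]}2^{|I|}\sum_{\pi,\pi'}\langle g_\pi,g_{\pi'}\rangle\;\mathbb E\Big[\mathbf 1_{\mathcal A(I,\pi,\pi')}\prod_{i=1}^T\kappa_i\Big].\tag{2}$$

Here $\pi$ and $\pi'$ range over the partitions of $I$. The event $\mathcal A(I,\pi,\pi')$ says that both copies satisfy $\mathcal E$, that all their items indexed by $I$ have label $*$, and that these items have patterns $\pi$ and $\pi'$ respectively. Since $\mathcal E\subseteq\mathcal R$, only sets with $|I|\le8qT$ contribute.

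*Step 3: bounding one term.* Fix $I,\pi,\pi'$ and let $r=|I|$. We define nonnegative factors $\Gamma_i$, each determined by $(X_{\le i},X'_{\le i})$, and bound their expectations given $(X_{<i},X'_{<i})$.

For $i\notin I$, let $\Gamma_i=\kappa_ie^{-(\chi_i+\chi_i')/2}$. Let $f$ and $f'$ be the conditional densities of $Z(X_i)$ and $Z(X_i')$ with respect to $\mu$. The conditional expectation of $\kappa_i$ is

$$\langle f,f'\rangle=1+\langle f-1,f'-1\rangle\le1+(\chi_i+\chi_i')/2.$$

So the conditional expectation of $\Gamma_i$ is at most $1$.

For $i\in I$, let $\Gamma_i=J_iJ_i'/q$, where $J_i$ is the following indicator.

- If $i$ is the least element of its class in $\pi$, then $J_i$ indicates that $Z(X_i)=*$ and $\theta_{i,j+1}\le4q$. Its conditional expectation is at most $4q$.
- Otherwise, $J_i$ indicates that $X_i$ equals the first item of its class. Its conditional expectation is at most $1/K$.

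Define $J_i'$ in the same way from $\mathbf X'$ and $\pi'$. It is conditionally independent of $J_i$.

On $\mathcal A(I,\pi,\pi')$ we have $\kappa_i=\Gamma_i$ for $i\in I$, and $S,S'\le t$. Hence $\mathbf 1_{\mathcal A(I,\pi,\pi')}\prod_i\kappa_i\le e^t\prod_i\Gamma_i$. Taking conditional expectations from $i=T$ down to $i=1$ yields

$$\mathbb E\Big[\mathbf 1_{\mathcal A(I,\pi,\pi')}\prod_i\kappa_i\Big]\le e^t\,q^{-r}\,(4q)^{|\pi|+|\pi'|}\,K^{-(2r-|\pi|-|\pi'|)}.\tag{3}$$

*Step 4: summing.* Let $\beta=\sqrt M/(4qK)=a/(4qT)$. For $r\le8qT$ we have $r\beta\le2a\le1$. Insert (3) into (2), and apply Lemmas 3.3 and 3.4:

$$\begin{aligned}e^{-t}\|V_Z\|^2&\le1+\sum_{1\le r\le8qT}\binom Tr\Big(\frac2q\Big)^r(4q)^{2r}P_r(\beta)^2\\&\le1+\sum_{r\ge1}\Big(\frac{eT}r\cdot32q\cdot\frac{ra}{qT}\Big)^r=\sum_{r\ge0}(32ea)^r\le2.\end{aligned}$$

The last step uses $a\le1/(64e)$. ∎

We cannot simply discard the event that $S$ is large. That event depends on $G$, so discarding it would invalidate Claim 3.9. We instead bound its contribution to the high-order coefficients. For a polynomial $\psi=\sum_tc_t\zeta^t$, let $\mathrm{tail}(\psi)=\sum_{t>s}c_t$. The following lemma is proved in Appendix A.

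**Lemma 3.12.** *Let $\psi$ be a real polynomial with $|\psi|\le\delta$ on $[0,1]$ and $|\psi|\le B$ on the complex disc $|\zeta|\le2$. Then:*

1. *$|\mathrm{tail}(\psi)|\le B2^{-s}$.*
2. *For every integer $D\ge s$, $\ |\mathrm{tail}(\psi)|\le2(\delta+B2^{-D})(eD/s)^{2s}$.*

**Proof of Lemma 3.8.** Partition $\mathcal R$ into the events

$$\mathcal E_0=\mathcal R\cap\{S\le s/2\},\qquad\mathcal E_\ell=\mathcal R\cap\{2^{\ell-2}s<S\le2^{\ell-1}s\}\quad(\ell\ge1).$$

Only finitely many are nonempty. Claim 3.11 and part 1 of Lemma 3.12 give $|\mathrm{tail}(\psi_{\mathcal E_0})|\le2\cdot2^{-s/2}$.

Let $\ell\ge1$. By Claim 3.10 and Markov's inequality, $\Pr[\mathcal E_\ell]\le\delta:=2^{-(4\ell+12)s}$. This bounds $|\psi_{\mathcal E_\ell}|$ on $[0,1]$. By Claim 3.11 we may take $B=2^{2^\ell s}$. Choose $D=2^{\ell+4}s$. Then

$$B2^{-D}=2^{-15\cdot2^\ell s}\le\delta,\qquad(eD/s)^{2s}\le2^{(2\ell+12)s}.$$

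Part 2 of Lemma 3.12 gives $|\mathrm{tail}(\psi_{\mathcal E_\ell})|\le4\cdot2^{-2\ell s}$. By linearity,

$$|\mathrm{tail}(\psi_{\mathcal R})|\le2\cdot2^{-s/2}+4\sum_{\ell\ge1}2^{-2\ell s}\le4\cdot2^{-s/2}.$$

This holds for both choices of $G$. By Claim 3.9, the two values of $\psi_{\mathcal R}(1)=\mathbb E[\mathbf 1_{\mathcal R}W(\mathbf Y)]$ differ by at most $8\cdot2^{-s/2}$. By Lemma 3.7, the two values of $\mathbb EW(\mathbf Y)$ then differ by at most

$$8\cdot2^{-s/2}+(T+1)2^{-s}\le(T+9)2^{-s/2}.$$

Since $W$ was arbitrary, the lemma follows. ∎

## 4 Negative Results: What Every Hash Family Needs

In this section $H:[N]\to[M]$ is an arbitrary random function, and $\varepsilon_0>0$ is a small absolute constant.

### 4.1 Lower Bound for Min-Entropy

We show that the second term in Theorem 3.5 is necessary at every seed length.

**Theorem 4.1.** *Let $T\ge\sqrt M$, $0<\varepsilon\le\varepsilon_0$ and $N\ge T\sqrt M/\varepsilon$. For every $H$, there is a min-entropy block $K$-source $\mathbf X$ with $K=\Omega(T\sqrt M/\varepsilon)$ and $\Delta(H(\mathbf X),\mathbf U)\ge\varepsilon$.*

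The first term is covered by [CV, Theorem 4.10], which gives the following for a small constant $c>0$. If $1\le d\le cT$ and $N\ge MT$, then every family of size at most $2^d$ has a block source with $K=\Omega(MT/d)$ whose hashed values are $1/2$-far from uniform. That source consists of independent uniform samples from a $K$-set, so it is a min-entropy source. If $d>cT$ and $T\ge\sqrt M$, then $MT/d=O(T\sqrt M)$, and Theorem 4.1 already gives this bound. We obtain:

**Corollary 4.2.** *Let $T\ge\sqrt M$, $0<\varepsilon\le\varepsilon_0$, $d\ge1$ and $N\ge MT/\varepsilon$. For every family of size at most $2^d$, there is a block source with min-entropy $k^*-O(1)$ per item whose hashed values are $\varepsilon$-far from uniform.*

The argument of [CV] first reveals the hash function, and so loses a factor depending on the size of the family. We avoid this by comparing two sources. For $\sigma:[T]\to[T]$, write $\mathbf x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(T)})$.

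**Lemma 4.3.** *Let $\sigma$ be random and independent of $(H,\mathbf X,\mathbf U)$. If $\Delta(\mathbf U_\sigma,\mathbf U)\ge2\varepsilon$, then $H(\mathbf X)$ or $H(\mathbf X_\sigma)$ is $\varepsilon$-far from uniform.*

**Proof.** Since $H(\mathbf X_\sigma)=H(\mathbf X)_\sigma$, we have $\Delta(H(\mathbf X_\sigma),\mathbf U_\sigma)\le\Delta(H(\mathbf X),\mathbf U)$. Now apply the triangle inequality. ∎

We bound $\Delta(\mathbf U_\sigma,\mathbf U)$ by the standard fourth moment method.

**Lemma 4.4.** *If $\mathbf Y$ has density $1+V+V'$ with $V\neq0$, then $2\Delta(\mathbf Y,\mathbf U)\ge\|V\|_2^3/\|V\|_4^2-\|V'\|_2$.*

**Proof.** We have $2\Delta(\mathbf Y,\mathbf U)\ge\|V\|_1-\|V'\|_2$. Hölder's inequality gives $\|V\|_2^2\le\|V\|_1^{2/3}\|V\|_4^{4/3}$. ∎

Below we write $\eta_{ij}(\mathbf y)=M\mathbf 1[y_i=y_j]-1$.

**Proof of Theorem 4.1.** Let $Q=\lfloor T\sqrt M/(C_1\varepsilon)\rfloor$ for a large constant $C_1$. If $\varepsilon_0$ is small in terms of $C_1$, then $Q\ge2T$, and $a=T\sqrt M/Q$ satisfies $C_1\varepsilon\le a\le2C_1\varepsilon\le1/(8e)$.

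Let $\mathbf X$ consist of $T$ samples from $[Q]$ without replacement. Draw an independent uniform sequence in $[Q]^T$, and let $\sigma(i)$ be the first position at which its $i$th value occurs. Then $\mathbf X_\sigma$ is uniform on $[Q]^T$. Both $\mathbf X$ and $\mathbf X_\sigma$ are min-entropy block $(Q/2)$-sources.

The sequence $\mathbf U_\sigma$ is distributed as $F(\mathbf X_\sigma)$. By the proof of Theorem 3.2, and in particular (1), its density is $1+V+V'$, where

$$V=\frac1Q\sum_{i<j}\eta_{ij},\qquad\|V'\|_2=O(a^{3/2}).$$

The $\eta_{ij}$ are orthogonal, so $\|V\|_2^2=\binom T2(M-1)/Q^2\ge a^2/8$.

For the fourth moment, identify $[M]$ with $\mathbb Z_M$. Then $\eta_{ij}$ is the sum of the nontrivial characters evaluated at $y_i-y_j$. Hence the expectation of a product of four $\eta$'s is the number of nowhere-zero $\mathbb Z_M$-flows on the multigraph formed by the four pairs. This number is zero if some vertex has degree one. Otherwise it is at most $M^{4-v+c}$, where $v\le4$ is the number of vertices and $c$ is the number of components. That is $M^3$ for $v=2$, and at most $M^2$ for $v=3,4$. Since $M\le T^2$,

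$$\|V\|_4^4=O(T^2M^3+T^4M^2)/Q^4=O(a^4).$$

Lemma 4.4 gives $\Delta(\mathbf U_\sigma,\mathbf U)\ge\Omega(a)-O(a^{3/2})$ with absolute constants. This is at least $2\varepsilon$ if we choose $C_1$ large and then $\varepsilon_0$ small. Lemma 4.3 completes the proof. ∎

### 4.2 Lower Bound for Rényi Entropy

A Rényi source may repeat the previous item with probability about $1/\sqrt K$. For $T\ge M$, this removes all benefit of hiding the seed.

**Theorem 4.5.** *Let $T\ge M$, $0<\varepsilon\le\varepsilon_0$ and $N\ge MT/\varepsilon^2$. For every $H$, there is a Rényi block $K$-source $\mathbf X$ with $K=\Omega(MT/\varepsilon^2)$ and $\Delta(H(\mathbf X),\mathbf U)\ge\varepsilon$.*

**Proof.** Let $K=\lfloor MT/(C_1\varepsilon)^2\rfloor$ for a large constant $C_1$, and let $\gamma=1/(2\sqrt K)$. Let $\mathbf X$ be uniform on $[4K]^T$. Independently for each even $i$, set $\sigma(i)=i-1$ with probability $\gamma$. In all other cases set $\sigma(i)=i$. Given its predecessors, each item of $\mathbf X_\sigma$ has collision probability at most $(\gamma+1/\sqrt{4K})^2=1/K$. So both $\mathbf X$ and $\mathbf X_\sigma$ are Rényi block $K$-sources.

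Let $t=\lfloor T/2\rfloor$ and $b=\gamma\sqrt{t(M-1)}=\Theta(C_1\varepsilon)$. The density of $\mathbf U_\sigma$ is

$$\prod_{i=1}^t(1+\gamma\eta_{2i-1,2i})=1+V+V',\qquad V=\gamma\sum_{i=1}^t\eta_{2i-1,2i}.$$

The $\eta_{2i-1,2i}$ are independent, with mean $0$, variance $M-1$ and fourth moment at most $M^3$. Using $t\ge M/3$ and $b\le1$, we get

$$\|V\|_2=b,\qquad\|V\|_4^4\le\gamma^4(tM^3+3t^2M^2)=O(b^4),\qquad\|V'\|_2^2\le e^{b^2}-1-b^2\le b^4.$$

By Lemma 4.4, $\Delta(\mathbf U_\sigma,\mathbf U)\ge\Omega(b)-b^2$. This is at least $2\varepsilon$ for large $C_1$ and small $\varepsilon_0$. Now apply Lemma 4.3. ∎

## Appendix A: Technical Lemma on Polynomials

**Proof of Lemma 3.12.** Cauchy's estimate gives $|c_t|\le B2^{-t}$. Summing over $t>s$ proves part 1.

For part 2, let $P=\sum_{t\le D}c_t\zeta^t$. By the same estimate, $|P|\le\delta':=\delta+B2^{-D}$ on $[0,1]$. Rescaling Lemma 2.4 to this interval gives, for $t\le s$,

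$$|c_t|=\frac{|P^{(t)}(0)|}{t!}\le\delta'\,\frac{2^tD^{2t}}{t!\cdot1\cdot3\cdots(2t-1)}=\delta'\,\frac{(2D)^{2t}}{(2t)!}.$$

Since $D\ge s$,

$$\sum_{t\le s}|c_t|\le\delta'\Big(\frac Ds\Big)^{2s}\sum_{t\le s}\frac{(2s)^{2t}}{(2t)!}\le\delta'\Big(\frac{eD}s\Big)^{2s}.$$

Part 2 follows because $\mathrm{tail}(\psi)=\psi(1)-\sum_{t\le s}c_t$ and $|\psi(1)|\le\delta$. ∎

## Appendix B: Proof of Corollary 3.6

Let $s=\lfloor cd/w^2\rfloor$ for a small constant $c$. If $C'$ is large in terms of $c$, then $s\ge4\log(20T/\varepsilon)$. Put

$$K=\Big\lceil C\max\{MT/s,\ 2T\sqrt M/\varepsilon\}\Big\rceil.$$

For large $C'$, every source in the corollary is a min-entropy block $K$-source. Let $N'=2^{n'}$ be the least power of two that is at least $4TK^2/\varepsilon$. Then $n'=O(w)$.

Choose a random function $\rho:[N]\to[N']$ under which distinct points collide with probability at most $2/N'$. The standard construction needs $O(n'+\log n)$ bits. It reads the item as a polynomial of degree less than $n$, evaluates it at a random point of a binary field of size between $nN'$ and $2nN'$, and applies a pairwise independent function into $[N']$.

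Our hash function is $H\circ\rho$, where $H$ is an independent layered hash function on $[N']$ with parameter $s$. Its seed length is $O(sw^2+\log n)$. This is at most $d$ for small $c$ and large $C'$.

A distribution with all probabilities at most $1/K$ is a mixture of uniform distributions on $K$-sets. We can therefore generate $X_i$ by first drawing a $K$-set $A_i$, with distribution depending on $X_{<i}$, and then drawing a uniform element of $A_i$. Let $\tilde X_i=\rho(X_i)$ if $\rho$ is injective on $A_i$. Otherwise let $\tilde X_i$ be a fresh uniform element of $[N']$.

Fix $\rho$. Given $A_i$ and the entire earlier history, $\tilde X_i$ takes each value with probability at most $1/K$. So $\tilde{\mathbf X}$ is a min-entropy block $K$-source, and Theorem 3.5 shows that $H(\tilde{\mathbf X})$ is $\varepsilon/2$-close to uniform.

Finally, the sets $A_i$ are independent of $\rho$, so

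$$\Pr[\tilde{\mathbf X}\ne\rho(\mathbf X)]\le TK^2\cdot2/N'\le\varepsilon/2.$$

Hence $H(\rho(\mathbf X))$ is $\varepsilon$-close to uniform. ∎
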